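\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.1}
\newtheorem*{corone}{Corollary 5.2}
\newtheorem*{cortwo}{Corollary 5.3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\gr}{\operatorname{gr}}

\title[Symbols of composite degree]{Symbol algebras of composite degree --- On Suslin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Suslin's conjectural description of the kernel of cup product with a Brauer class fails for symbol algebras whose period equals their index. The degrees in which it fails are exactly those divisible by $8$ or by the square of an odd prime. It follows that the Chow groups of a Severi--Brauer variety can have torsion even when period and index agree.
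\end{abstract}

\maketitle

\section{Introduction}

By \cite[Theorem 12.2]{MS}, if $A$ is a central simple algebra of squarefree index over a field $F$, then the reduced norms of $A$ are exactly the elements of the \emph{Rost kernel}
\[
R(A)=\{c\in F^*\mid [A]\cup(c)=0 \text{ in } H^3(F,\mathbb Q/\Z(2))\}.
\]
For arbitrary index $R(A)$ contains the group
\[
S(A)=\prod_{i\geq1}\Nrd(A^{\otimes i})^i,
\]
and Suslin conjectured in \cite{Su} that $R(A)=S(A)$. This holds in index $4$, but Merkurjev found counterexamples among tensor products of two algebras of odd prime degree and of three quaternion algebras, see \cite{M1,M2}. These algebras have prime period and larger index.

Here we treat the opposite case, in which period and index are equal. It includes the generic symbol algebra $(a,b)_n$, so it bears on the question of when a symbol $(a)\cup(b)\cup(c)$ vanishes modulo a composite number $n$. As far as we know this case was open. We show that the conjecture fails there as well.

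\begin{mainthm}
Let $p$ be a prime and let $n$ be divisible by $p^2$, and by $8$ if $p=2$. Let $k$ be a field containing a primitive $n$-th root of unity, let $a,b$ be indeterminates and let $m\geq1$. There is a finitely generated unirational extension $F$ of $k(a,b)$ such that $A=(a,b)_n$ has period and index $n$ over $F$ and $R(A)/S(A)$ contains $(\Z/p)^m$.
\end{mainthm}

The elements we construct are not even products of a reduced norm and a $p$-th power. Together with the known positive cases, the theorem decides every degree.

\begin{corone}
The equality $R(A)=S(A)$ holds for all symbol algebras of degree and period $n$ if and only if $n$ is divisible neither by $8$ nor by the square of an odd prime.
\end{corone}

Let $X$ be the Severi--Brauer variety of an algebra whose period equals its index. Karpenko \cite{K} showed that the graded group of the topological filtration on $K_0(X)$ is torsion free, and hence so is $\CH^2(X)$. This does not extend to the whole Chow ring.

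\begin{cortwo}
The Severi--Brauer variety $X$ of the algebra in Theorem 4.1 has nonzero $p$-torsion in $\CH^j(X)$ for some $j\geq p+1$.
\end{cortwo}

Our fields have large transcendence degree. We make no claim about fields of small cohomological dimension, and we do not determine $j$.

\subsection*{Structure of the article}
We let the symbol algebra degenerate along two divisors, so that the leading coefficients of its reduced norms are, up to constants, norms from a compositum of two cyclic extensions. Section \ref{sec norms} shows that a general common norm from the two cyclic extensions is not a norm from the compositum, even up to $p$-th powers. Obstructions of this kind go back to Tignol \cite{T} and Shapiro--Tignol--Wadsworth \cite{STW}, and their use against Suslin's conjecture is due to Merkurjev. Section \ref{sec degeneration} describes the degeneration. The new step, in section \ref{sec example}, is to keep an unramified summand of full period in the Brauer class. We make our element a reduced norm of that summand in a way which affects neither the period nor the obstruction. Section \ref{sec chow} deduces the corollaries from Merkurjev's link between the conjecture and Chow groups.

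\subsection*{Notations}
All fields have characteristic zero. Given a primitive $n$-th root of unity $\zeta$, the algebra $(a,b)_n$ has generators $i,j$ with $i^n=a$, $j^n=b$ and $ij=\zeta ji$. Its Brauer class is bimultiplicative in $a$ and $b$. We write $\Nrd(A)$ for the group of nonzero reduced norms. It is generated by the norms from finite splitting fields of $A$, see \cite[\S2.6]{GS}.

For a finite group $G$ we put $N_G=\sum_{g\in G}g$, and we abbreviate $N_{\langle\sigma\rangle}$ to $N_\sigma$. A permutation module $Q$ satisfies $\widehat H^{-1}(H,Q)=0$ for every subgroup $H\subset G$.

Throughout, $p$ is a prime and $n=rp$, where
\begin{equation}\label{eq r}
p\mid r,\qquad\text{and}\qquad 4\mid r\ \text{ if } p=2 .
\end{equation}
The only exception is Corollary \ref{cor degrees}, where $n$ is arbitrary. Note that \eqref{eq r} implies $p\mid r(p-1)/2$.

\section{Norms from a bicyclic extension}\label{sec norms}

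Let $G=\langle\sigma\rangle\times\langle\tau\rangle$ with $\sigma$ of order $r$ and $\tau$ of order $p$. Let $P$ be the permutation module with basis $\sigma^iu$ ($0\leq i<r$) and $\tau^iv$ ($0\leq i<p$), where $\tau u=u$ and $\sigma v=v$. We define a lattice $M$ by
\begin{equation}\label{eq M}
0\to\Z\to P\to M\to0,\qquad 1\mapsto N_\sigma u-N_\tau v,
\end{equation}
and denote by $c\in M$ the common image of $N_\sigma u$ and $N_\tau v$. As $H^1(G,\Z)=0$, the map $P^G\to M^G$ is surjective. Moreover $N_Gu=pc$ and $N_Gv=rc$. Thus
\begin{equation}\label{eq inv}
M^G=\Z c\cong\Z,\qquad N_GM=p\Z c .
\end{equation}

In the next two lemmas we fix an exact sequence of $G$-modules
\[
0\to M\to\Lambda\to Q\to0
\]
in which $Q$ is a permutation module, possibly of infinite rank.

\begin{lemma}\label{lemma lift}
Let $H\subset G$ have order $p$ and let $q\in Q^H$. Then $N_{G/H}\,q$ has a lift $g\in\Lambda^G$ with $pg\in N_G\Lambda$.
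\end{lemma}

\begin{proof}
Let $\rho$ generate $H$ and let $e\in\Lambda$ lift $q$. Then $(\rho-1)e$ lies in $M$ and is killed by $N_H$. Changing the lift changes it by an arbitrary element of $(\rho-1)M$. From \eqref{eq M} we get
\[
\widehat H^{-1}(H,M)=\ker\big(\widehat H^0(H,\Z)\to\widehat H^0(H,P)\big)\subset\Z/p .
\]

Suppose that $H=\langle\tau\rangle$ or $H\subset\langle\sigma\rangle$. Then $H$ fixes a basis vector of $P$, and this vector has coefficient $\pm1$ in $N_\sigma u-N_\tau v$. So the kernel above is zero and we may take $e\in\Lambda^H$. The element $g=N_{G/H}\,e$ satisfies $pg=N_Ge$.

Otherwise we may take $\rho=\sigma^{lr/p}\tau$ with $p\nmid l$, and $G=\langle\sigma\rangle\times H$. Put
\[
x=(1+\sigma+\dots+\sigma^{r/p-1})u-v .
\]
In $P$ we have $N_Hx=N_\sigma u-N_\tau v$, so the class of $x$ generates $\widehat H^{-1}(H,M)$. We may therefore assume that $(\rho-1)e=dx$ with $d\in\Z$.

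Let $\Delta=\sum_{i=1}^{p-1}(1+\tau+\dots+\tau^{i-1})$, so that $(\tau-1)\Delta=N_\tau-p$, and put $f=d\frac rp\,\Delta v$. This element is fixed by $\sigma$, and
\[
(\rho-1)N_\sigma e=dN_\sigma x=d\Big(\frac rp\,c-rv\Big)=(\tau-1)f=(\rho-1)f .
\]
Hence $g=N_\sigma e-f$ is $G$-invariant. It lifts $N_{G/H}\,q$, and
\[
pg=N_Hg=N_Ge-d\,\frac{r(p-1)}2\,c .
\]
The last term lies in $N_GM$ by \eqref{eq r} and \eqref{eq inv}.
\end{proof}

\begin{lemma}\label{lemma lattice}
If $\nu$ is an integer prime to $p$, then $\nu c\notin N_G\Lambda+p\Lambda^G$.
\end{lemma}

\begin{proof}
Suppose that $\nu c=N_Gw+pg$ with $g\in\Lambda^G$. Write the image of $g$ in $Q$ as $\sum m_O[O]$, where $[O]$ is the sum over an orbit $O$ of basis vectors. Let $G_O$ be the stabilizer of a vector $q\in O$. Since the image of $pg$ lies in $N_GQ$, the order of $G_O$ divides $pm_O$.

If $G_O$ contains a subgroup $H$ of order $p$, then $m_O[O]$ is a multiple of $N_{G/H}\,q=(|G_O|/p)[O]$. If not, then $|G_O|$ divides $m_O$, and $m_O[O]$ is a multiple of $N_Gq=N_{G/H}(N_Hq)$ for any $H$ of order $p$. By Lemma \ref{lemma lift} there is thus an element $g'\in\Lambda^G$ with the same image as $g$ and with $pg'\in N_G\Lambda$. Now $g-g'\in M^G$, so \eqref{eq inv} gives $pg\in N_G\Lambda$.

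Consequently $\nu c=N_Gw'$ for some $w'\in\Lambda$. As $\widehat H^{-1}(G,Q)=0$, we can move $w'$ into $M$ by subtracting elements of the form $(\gamma-1)\lambda$ with $\gamma\in G$ and $\lambda\in\Lambda$. This does not change its norm, so $\nu c\in N_GM$, contradicting \eqref{eq inv}.
\end{proof}

Let $L/K$ be a Galois extension of fields with group $G$. Let $K_1=L^\tau$ and $K_2=L^\sigma$, which are cyclic of degrees $r$ and $p$. Consider the torus
\[
T=\{(u,v)\in R_{K_1/K}\Gm\times R_{K_2/K}\Gm\mid N_{K_1/K}(u)=N_{K_2/K}(v)\}.
\]
Its character lattice is $M$, and $c$ is the common value of the two norms. We write $c_1,\dots,c_m$ for the corresponding characters of $T^m$.

\begin{proposition}\label{prop norms}
Let $E$ be the function field of $U=T^m\times\mathbb A^N$ for some $N\geq0$. If
\[
c_1^{\nu_1}\cdots c_m^{\nu_m}\in K^*\cdot N_{LE/E}\big((LE)^*\big)\cdot E^{*p},
\]
then $p$ divides every $\nu_l$.
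\end{proposition}

\begin{proof}
The coordinate ring of $U_L$ is factorial, and its units modulo $L^*$ form the module $M^m$. So there is an exact sequence
\[
0\to M^m\to (LE)^*/L^*\to\operatorname{Div}(U_L)\to0
\]
whose last term is a permutation module. Push it out along the $l$-th projection $M^m\to M$ and call the new middle term $\Lambda$. The assumption gives $\nu_lc\in N_G\Lambda+p\Lambda^G$, and Lemma \ref{lemma lattice} applies.
\end{proof}

\section{A degeneration of the symbol algebra}\label{sec degeneration}

Let $E$ be a field containing $\zeta$, and let $s,t\in E^*$ be such that $L_E=E(s^{1/r},t^{1/p})$ has degree $n$. Let $y,z$ be indeterminates and put
\[
F=E(y,z),\qquad A=(sy^r,\,tz^p)_n .
\]
Order the monomials in $y,z$ lexicographically. Taking the coefficient of the lowest monomial of a polynomial extends to a homomorphism $\lambda\colon F^*\to E^*$ which is the identity on $E^*$. The following is an instance of the standard computation of reduced norms in valued division algebras.

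\begin{lemma}\label{lemma leading}
The group $\lambda(\Nrd(A))$ is contained in the subgroup of $E^*$ generated by $-1$, $s$, $t$ and $N_{L_E/E}(L_E^*)$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset A$ be the Azumaya algebra over $E[y^{\pm1},z^{\pm1}]$ generated by $i$ and $j$. It is $\Z^2$-graded by
\[
\deg i=(1,0),\quad \deg j=(0,1),\quad \deg y=(p,0),\quad \deg z=(0,r).
\]
The part of degree zero is generated over $E$ by $\alpha=i^p/y$ and $\beta=j^r/z$. These commute because $\zeta^{pr}=1$, and $\alpha^r=s$, $\beta^p=t$. So this part is $L_E$, and $L_E(y,z)$ is a maximal subfield of $A$. Every nonzero homogeneous element has the form $w\,i^ej^f$ with $w\in L_E^*$ and $e,f\in\Z$. Its reduced norm is
\[
\pm N_{L_E/E}(w)\,(sy^r)^e(tz^p)^f .
\]

Now let $x=\sum x_\gamma$ be a nonzero element of $\mathcal A$, decomposed by degree, with lexicographically lowest term $x_{\gamma_0}$. The grading is an action of $\Gm^2$ by ring automorphisms, and these commute with the reduced norm. Hence in $\Nrd(\sum\theta_\gamma x_\gamma)$, which is a form of degree $n$ in indeterminates $\theta_\gamma$, the coefficient of $\prod\theta_\gamma^{\mu_\gamma}$ is homogeneous of degree $\sum\mu_\gamma\gamma$. It follows that the lowest term of $\Nrd(x)$ is $\Nrd(x_{\gamma_0})$. This proves the assertion for $x$. Every element of $A^*$ is a quotient of two nonzero elements of $\mathcal A$, so the lemma follows.
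\end{proof}

\section{The counterexample}\label{sec example}

\begin{theorem}\label{theorem main}
Let $p$ be a prime and let $n$ be divisible by $p^2$, and by $8$ if $p=2$. Let $k$ be a field containing a primitive $n$-th root of unity, let $a,b$ be indeterminates and let $m\geq1$. There is a finitely generated unirational extension $F$ of $k(a,b)$ such that $A=(a,b)_n$ has period and index $n$ over $F$ and $R(A)/S(A)$ contains $(\Z/p)^m$.
\end{theorem}

\begin{proof}
Put $K=k(s,t)$ with indeterminates $s,t$, and let
\[
K_1=K(s^{1/r}),\qquad K_2=K(t^{1/p}),\qquad L=K_1K_2,\qquad D=(s,t)_n .
\]
With $T$ as in section \ref{sec norms}, consider the $K$-group
\[
\Gamma=\{((u,v),x)\in T\times \mathrm{GL}_1(D)\mid \Nrd(x)=c(u,v)\}.
\]
It is an extension of $T$ by $\mathrm{SL}_1(D)$, hence connected and unirational. We put
\[
E=K(\Gamma^m),\qquad F=E(y,z),\qquad a=sy^r,\qquad b=tz^p,
\]
and regard $c_1,\dots,c_m$ as elements of $E^*$.

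\emph{The period.} We have $K(y,z)=k(a,b,y,z)$. So $a$ and $b$ are algebraically independent and $F$ is unirational over $k(a,b)$. In particular $\Br k(a,b)\to\Br F$ is injective. Over $k(a,b)$ the algebra $(a,b)_n$ has period $n$, as its residue along $b=0$ shows. Thus $A$ has period $n$ over $F$, and hence index $n$.

\emph{The $c_l$ lie in $R(A)$.} By bimultiplicativity
\[
[A]=[D]+p\,[(s,z)_n]+r\,[(y,t)_n]\quad\text{in }\Br F .
\]
The second summand is split by $K_1F$ and the third by $K_2F$. By construction $c_l$ is a norm from each of these fields and a reduced norm of $D_F$. By the projection formula its cup product with each of the three summands vanishes.

\emph{The $c_l$ are independent.} Suppose that $\prod c_l^{\nu_l}\in\Nrd(A)\,F^{*p}$. As $K$ is algebraically closed in $E$, the extension $LE/E$ has degree $n$. Applying $\lambda$ and Lemma \ref{lemma leading} we find
\begin{equation}\label{eq relation}
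\prod c_l^{\nu_l}\in K^*\cdot N_{LE/E}\big((LE)^*\big)\cdot E^{*p}.
\end{equation}
Let $K'$ be the function field of the Severi--Brauer variety of $D$. It is a regular extension of $K$, so $LK'/K'$ is again Galois with group $G$. Over $K'$ the algebra $D$ is split, and $\Gamma_{K'}$ is isomorphic to $T_{K'}\times\mathrm{SL}_n$ as a variety over $T_{K'}$. Therefore $E'=K'(\Gamma^m)$ is purely transcendental over $K'(T^m)$. The relation \eqref{eq relation} persists with $K',LK',E'$ in place of $K,L,E$. By Proposition \ref{prop norms} every $\nu_l$ is divisible by $p$.

\emph{Conclusion.} We claim that $S(A)\subset\Nrd(A)\,F^{*p}$. The factors $\Nrd(A^{\otimes i})^i$ with $p\mid i$ consist of $p$-th powers. If $p\nmid i$ and a finite extension $F'/F$ splits $A^{\otimes i}$, then the index $d$ of $A_{F'}$ is prime to $p$. For $h\in F'^*$ we have $h^d\in\Nrd(A_{F'})$, hence $N_{F'/F}(h)^d\in\Nrd(A)$. This gives $N_{F'/F}(h)\in\Nrd(A)\,F^{*p}$ and proves the claim.

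Finally, let $u_l\in K_1E$ be the first coordinate on the $l$-th factor of $\Gamma^m$. Then $c_l^p=N_{LE/E}(u_l)$, which lies in $\Nrd(A)$ because $LF$ is a maximal subfield of $A$. So $c_1,\dots,c_m$ generate a subgroup $(\Z/p)^m$ of $R(A)/S(A)$.
\end{proof}

\section{Severi--Brauer varieties}\label{sec chow}

In this section $A$ is any central simple $F$-algebra, $X$ is its Severi--Brauer variety and $\overline X=X_{\overline F}$. We use three known results.
\begin{enumerate}
\item The image of $H^1(X,\mathcal K_2)\to H^1(\overline X,\mathcal K_2)=\overline F^*$ is $R(A)$, see \cite{M3}.
\item We have $K_1(X)=\bigoplus_{0\leq i<\deg A}K_1(A^{\otimes i})$. An element $x$ of the $i$-th summand restricts to $\Nrd(x)\cdot\xi^i\in K_1(\overline X)$, where $\xi=[\mathcal O(-1)]$, see \cite[\S8]{Q}.
\item The kernel $Z^j$ of $\CH^j(X)\to\gr^jK_0(X)$ is killed by $(j-1)!$, see \cite[Example 15.3.6]{F}.
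\end{enumerate}
The next statement is essentially due to Merkurjev \cite{M1,M2}.

\begin{proposition}\label{prop chow}
If $R(A)/S(A)$ has an element of prime order $\ell$, then so does $Z^j$ for some $j\geq\ell+1$.
\end{proposition}

\begin{proof}
In the Brown--Gersten--Quillen spectral sequence of $X$, the group $E_\infty^{1,-2}$ is a subgroup of $H^1(X,\mathcal K_2)$. The differentials starting there land in subquotients of the groups $Z^j$, so the quotient has a finite filtration by such subquotients.

The group $E_\infty^{1,-2}$ is the image of the elements of $K_1(X)$ supported in codimension at least one. By (2), such an element restricts to $\sum\Nrd(x_i)\cdot\xi^i$. Its class in $H^1(\overline X,\mathcal K_2)$ is, up to sign, the coefficient of $\xi-1$ in the expansion in powers of $\xi-1$. This coefficient is $\prod\Nrd(x_i)^i\in S(A)$.

By (1), the group $R(A)/S(A)$ is therefore a quotient of $H^1(X,\mathcal K_2)/E_\infty^{1,-2}$. The assertion now follows from (3).
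\end{proof}

\begin{corollary}\label{cor degrees}
The equality $R(A)=S(A)$ holds for all symbol algebras of degree and period $n$ if and only if $n$ is divisible neither by $8$ nor by the square of an odd prime.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{theorem main}. Sufficiency is known for all algebras of such an index, and we recall the argument. The group $R(A)/S(A)$ depends only on $[A]$, is killed by $n$, and has restriction and norm maps. To show that its $\ell$-primary part vanishes we may thus make an extension of degree prime to $\ell$, and assume that $A$ is a division algebra of degree $\ell$, or of degree $4$ with $\ell=2$.

In the first case $\dim X=\ell-1$. In the second case $\dim X=3$, and $\CH^3(X)=\CH_0(X)$ is torsion free by a theorem of Panin, see \cite{CM}. In both cases we conclude by Proposition \ref{prop chow}.
\end{proof}

Theorem \ref{theorem main} and Proposition \ref{prop chow} also give the following.

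\begin{corollary}
The Severi--Brauer variety $X$ of the algebra in Theorem \ref{theorem main} has nonzero $p$-torsion in $\CH^j(X)$ for some $j\geq p+1$.\qed
\end{corollary}

\end{document}
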